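\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Circ}{\mathrm{Circ}}
\newcommand{\HWP}{\mathrm{HWP}}
\newcommand{\GOP}{\mathrm{GOP}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A complete solution to the Hamilton--Waterloo problem\\ with bipartite 2-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We settle all remaining cases of the Hamilton--Waterloo problem in which every cycle has even length. These are the cases in which one of the two 2-factors occurs only once, or both occur an odd number of times. Combined with theorems of H\"aggkvist, of Bryant and Danziger, and of Bryant, Danziger, and Dean, our constructions show the following. For any two bipartite 2-regular graphs $F_1$ and $F_2$ of order $n$, and any nonnegative integers $\alpha_1$ and $\alpha_2$ with sum $\frac{n-2}{2}$, the complete graph $K_n$ decomposes into $\alpha_1$ copies of $F_1$, $\alpha_2$ copies of $F_2$, and a 1-factor.

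\section{Introduction}\label{S:intro}

This paper concerns the Hamilton--Waterloo problem, the two-venue version of Ringel's Oberwolfach problem. The $n$ participants of a conference dine $\alpha_1$ times in Hamilton and $\alpha_2$ times in Waterloo, and each venue has its own collection of round tables with $n$ seats in total. One asks for a schedule in which any two participants are neighbours at exactly one dinner. When $n$ is even, the participants come in couples, and partners are never to be neighbours. The tables at the two venues are described by 2-regular graphs $F_1$ and $F_2$ of order $n$. For even $n$, the $\HWP(F_1,F_2;\alpha_1,\alpha_2)$ thus asks for a decomposition of $K_n$ into $\alpha_1$ copies of $F_1$, $\alpha_2$ copies of $F_2$, and a 1-factor. With $t$ venues in place of two, we obtain the generalized Oberwolfach problem, written $\GOP(F_1,\ldots,F_t;\alpha_1,\ldots,\alpha_t)$. A survey of both problems is given in \cite{Survey}.

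The Hamilton--Waterloo problem has a solution for all sufficiently large $n$ by work of Glock, Joos, Kim, K\"uhn, and Osthus \cite{GJKKO}, and Keevash and Staden \cite{KS} proved the same for the generalized problem. These proofs are probabilistic and give no explicit bound on $n$. Among results that hold for all orders, the most general concern bipartite 2-factors, that is, tables of even length.

\begin{theorem}[\cite{BD,Hag}]\label{T:BD}
Let $F_1,\ldots,F_t$ be bipartite $2$-regular graphs of order $n$, and let $\alpha_1,\ldots,\alpha_t$ be nonnegative integers with sum $\frac{n-2}{2}$. If $\alpha_1\neq 1$ and $\alpha_2,\ldots,\alpha_t$ are even, then the $\GOP(F_1,\ldots,F_t;\alpha_1,\ldots,\alpha_t)$ has a solution.
\end{theorem}

Theorem~\ref{T:BD} leaves two cases of the Hamilton--Waterloo problem with bipartite 2-factors:
\begin{itemize}
\item[(i)] $n\equiv 0\pmod 4$ and $1\in\{\alpha_1,\alpha_2\}$;
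\item[(ii)] $n\equiv 2\pmod 4$ and $\alpha_1$ and $\alpha_2$ are both odd.
\end{itemize}
Bryant, Danziger, and Dean solved both cases under an extra hypothesis. We call $F_1$ a \emph{refinement} of $F_2$ if, up to isomorphism, it arises from $F_2$ by replacing each cycle with a 2-regular graph on the same vertices.

\begin{theorem}[\cite{BDD}]\label{T:BDD}
Let $F_1$ and $F_2$ be bipartite $2$-regular graphs of order $n$, one of which is a refinement of the other. Then the $\HWP(F_1,F_2;\alpha_1,\alpha_2)$ has a solution for all nonnegative integers $\alpha_1$ and $\alpha_2$ with sum $\frac{n-2}{2}$.
\end{theorem}

Without this hypothesis, cases (i) and (ii) have remained open even when all cycles of $F_1$ have one length $\ell_1$ and all cycles of $F_2$ have one length $\ell_2>\ell_1$. In that setting, Burgess, Danziger, and Traetta \cite{BDT} solved some instances of (i). They also solved (ii), except possibly when $1\in\{\alpha_1,\alpha_2\}$, when $\alpha_2=3$ and $\gcd(\ell_1,\ell_2)=2$, or when $n=\mathrm{lcm}(\ell_1,\ell_2)$. Further instances, in which $\gcd(\ell_1,\ell_2)>2$ and $4\,\mathrm{lcm}(\ell_1,\ell_2)$ divides $n$, were solved in \cite{BDPT}.

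Our constructions need no relation between the cycle lengths of the 2-factors, and they also apply to more than two venues.

\begin{theorem}\label{T:new}
Let $t\geq 2$, let $F_1,\ldots,F_t$ be bipartite $2$-regular graphs of order $n$, and let $\alpha_1,\ldots,\alpha_t$ be positive integers with sum $\frac{n-2}{2}$. Suppose that $\alpha_1$ is odd, $\alpha_2\geq 3$, and $\alpha_3,\ldots,\alpha_t$ are even. Then the $\GOP(F_1,\ldots,F_t;\alpha_1,\ldots,\alpha_t)$ has a solution, except possibly when all of the following hold: $t\geq 3$, $\alpha_1=1$, $n\equiv 4\pmod 8$, and every cycle of $F_2$ has length $4$.
\end{theorem}

For $t=2$ there is no exception, and Theorem~\ref{T:new} covers (i) and (ii) for all $n\geq 10$. The three theorems above therefore give our main result.

\begin{theorem}\label{T:final}
Let $F_1$ and $F_2$ be bipartite $2$-regular graphs of order $n$, and let $\alpha_1$ and $\alpha_2$ be nonnegative integers. Then the $\HWP(F_1,F_2;\alpha_1,\alpha_2)$ has a solution if and only if $\alpha_1+\alpha_2=\frac{n-2}{2}$.
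\end{theorem}

We follow the strategy that Horsley and Lacaze-Masmonteil \cite{HL} used for the directed Oberwolfach problem with two tables, which in turn builds on \cite{BD}. A lemma of H\"aggkvist supplies all but a bounded number of the 2-factors, and the rest are found in one sparse graph. When $n\equiv 2\pmod 4$, our sparse graph is the one that underlies the construction in \cite{HL}. The new step is to split the sparse graph into two parts. One is a cubic graph that contains every bipartite 2-factor. The other is a circulant whose 2-factorizations are known from \cite{ABHMS,BS}. This allows $F_1$ and $F_2$ to be placed independently of each other.

Section~\ref{S:defs} fixes our terminology. Section~\ref{S:strategy} reduces the problem to the decomposition of a graph of degree 9 or 11. In Section~\ref{S:main}, we decompose this graph, give a separate construction for a family of 2-factors not covered by \cite{BS}, and prove Theorems~\ref{T:new} and~\ref{T:final}. We also deduce a version for complete multigraphs. The order 16 requires its own argument, which appears in Appendix~\ref{A:16}.

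\section{Key definitions}\label{S:defs}

Graphs are simple, except in Corollary~\ref{C:multi}. We write $C_m$ for the cycle of length $m$ and $E_2$ for the graph with two vertices and no edges. The 2-regular graph whose cycles have lengths $\ell_1,\ldots,\ell_s$ is denoted $[\ell_1,\ldots,\ell_s]$, and $[4^k]$ is the disjoint union of $k$ cycles of length 4. If $H$ is a subgraph of $G$, then $G-H$ is obtained from $G$ by deleting the edges of $H$.

A \emph{decomposition} of $G$ is a collection of subgraphs whose edge sets partition $E(G)$. A \emph{$k$-factor} is a $k$-regular spanning subgraph, and we identify a 1-factor with its edge set. An \emph{$F$-factorization} is a decomposition into spanning subgraphs isomorphic to $F$.

\begin{problem}[$\GOP(F_1,\ldots,F_t;\alpha_1,\ldots,\alpha_t)$]
Let $F_1,\ldots,F_t$ be 2-regular graphs of even order $n$, some of which may be isomorphic. Does $K_n$ decompose into a 1-factor and, for each $i\in\{1,\ldots,t\}$, exactly $\alpha_i$ copies of $F_i$?
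\end{problem}

The $\HWP(F_1,F_2;\alpha_1,\alpha_2)$ is the case $t=2$. Counting the edges at a vertex shows that $\alpha_1+\cdots+\alpha_t=\frac{n-2}{2}$ is necessary. Our constructions use the following three kinds of graph.

\begin{definition}
Let $G$ be a graph. The \emph{wreath product} $G\wr E_2$ is formed by replacing each vertex of $G$ with a pair of vertices, and each edge of $G$ with the four edges between the corresponding pairs. Adding the edge inside each pair gives $G\wr K_2$.
\end{definition}

\begin{definition}
Let $A$ be a finite abelian group and let $S\subseteq A\setminus\{0\}$. The \emph{Cayley graph} on $A$ with connection set $S$ has vertex set $A$, and two vertices are adjacent when their difference lies in $S\cup(-S)$. For $A=\Z_n$, this graph is the \emph{circulant} $\Circ(n,S)$. We say that the edge $\{i,i+s\}$ has \emph{difference} $s$.
\end{definition}

\begin{definition}
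A \emph{closed ladder} is a 3-regular graph with a 1-factor whose edges can be listed as $R_0,\ldots,R_{m-1}$ so that, for $0\leq j\leq m-2$, two disjoint edges join the ends of $R_j$ to the ends of $R_{j+1}$. The edges $R_j$ are its \emph{rungs}.
\end{definition}

Prisms and M\"obius ladders are closed ladders.

\section{Overall strategy}\label{S:strategy}

In this section, we show that for most orders it is enough to decompose one sparse graph into a closed ladder and three or four copies of $F_2$. The other 2-factors come from two sources. The first is H\"aggkvist's lemma, which produces isomorphic 2-factors in pairs.

\begin{lemma}[\cite{Hag}]\label{L:Hag}
If $m\geq 3$ and $F$ is a bipartite $2$-regular graph of order $2m$, then $C_m\wr E_2$ decomposes into two copies of $F$.
\end{lemma}

The second is an elementary property of ladders. It produces a single 2-factor, together with the 1-factor that our decomposition must contain.

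\begin{lemma}\label{L:ladder}
If $F$ is a bipartite $2$-regular graph of order $2m$, then every closed ladder of order $2m$ decomposes into a copy of $F$ and a $1$-factor.
\end{lemma}

\begin{proof}
Working along the rungs in order, we can write $R_j=u_jv_j$ so that $u_ju_{j+1}$ and $v_jv_{j+1}$ are edges for $0\leq j\leq m-2$. Let $F=[2k_1,\ldots,2k_s]$, and partition $\{0,\ldots,m-1\}$ into intervals of sizes $k_1,\ldots,k_s$. Each interval $\{a,\ldots,b\}$ has at least two elements and gives the cycle
\[(u_a,u_{a+1},\ldots,u_b,v_b,v_{b-1},\ldots,v_a).\]
These cycles form a 2-factor isomorphic to $F$. Since a closed ladder is 3-regular, the unused edges form a 1-factor.
\end{proof}

We now define the sparse graph.

\begin{definition}\label{D:W}
For even $m$ and odd $d$, let $M_d$ be the 1-factor on $\Z_m$ with edges $\{i,i+d\}$ for even $i$. For $m\geq 5$, let
\[
G_m=\begin{cases}
\Circ(m,\{1,2\}) & \text{if $m$ is odd;}\\
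\Circ(m,\{1,2\})\cup M_{m/2} & \text{if $m\equiv 2\pmod 4$;}\\
\Circ(m,\{1,2\})\cup M_{3} & \text{if $m\equiv 0\pmod 4$,}
\end{cases}
\]
and let $W_{2m}=G_m\wr K_2$. We set $r=3$ if $m$ is odd and $r=4$ if $m$ is even, and we set $h=\frac12(m-2-r)$.
\end{definition}

Thus $G_m$ is $(r+1)$-regular and $K_m-G_m$ is $2h$-regular. For odd $m$, the graph $W_{2m}$ is the graph of the same name in \cite{HL}. For even $m$, it is different, because the graph used in \cite{BD,HL} is built from a cubic graph with no edges of difference~2. The reduction we need is the following.

\begin{lemma}\label{L:reduction}
Let $m\geq 5$ with $m\neq 8$, and let $F_1,F_2,H_1,\ldots,H_h$ be bipartite $2$-regular graphs of order $2m$. Suppose that $W_{2m}$ decomposes into a spanning closed ladder and $r$ copies of $F_2$. Then $K_{2m}$ decomposes into a $1$-factor, one copy of $F_1$, $r$ copies of $F_2$, and two copies of each of $H_1,\ldots,H_h$.
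\end{lemma}

To prove it, we decompose $K_m-G_m$ into hamiltonian cycles using a theorem of Bermond, Favaron, and Mah\'eo.

\begin{lemma}[\cite{BFM}]\label{L:BFM}
Every connected $4$-regular Cayley graph on a finite abelian group decomposes into two hamiltonian cycles.
\end{lemma}

\begin{lemma}\label{L:ham}
If $m\geq 5$ and $m\neq 8$, then $K_m-G_m$ decomposes into $h$ copies of $C_m$.
\end{lemma}

\begin{proof}
If $1\leq s<s+1<\frac m2$, then $\Circ(m,\{s,s+1\})$ is connected and 4-regular, so Lemma~\ref{L:BFM} applies to it. Hence $\Circ(m,S)$ decomposes into hamiltonian cycles whenever $S$ consists of an even number of consecutive positive integers less than $\frac m2$. We call such a set $S$, which may be empty, an \emph{even interval}.

\smallskip
\noindent\textbf{Case 1.} Suppose that $m$ is odd; this case is also proved in \cite{HL}. Then $K_m-G_m=\Circ(m,S)$, where $S=\{3,\ldots,\frac{m-1}{2}\}$. If $|S|$ is even, then $S$ is an even interval. Otherwise $S\setminus\{\frac{m-1}{2}\}$ is an even interval, and $\Circ(m,\{\frac{m-1}{2}\})$ is a hamiltonian cycle.

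\smallskip
\noindent\textbf{Case 2.} Suppose that $m\equiv 2\pmod 4$. Since $\frac m2$ is odd, $M_{m/2}$ contains all edges of difference $\frac m2$. So $K_m-G_m=\Circ(m,\{3,\ldots,\frac m2-1\})$, and this connection set is an even interval.

\smallskip
\noindent\textbf{Case 3.} Suppose that $m\equiv 0\pmod 4$, so that $m\geq 12$. The edges of difference 3 outside $M_3$ form $M_{-3}$. Therefore $K_m-G_m$ decomposes into
\[
\Circ(m,\{4,\ldots,\tfrac m2-3\}),\qquad
\Circ(m,\{\tfrac m2-1\}),\qquad
Y=M_{-3}\cup\Circ(m,\{\tfrac m2-2,\tfrac m2\}).
\]
The connection set of the first graph is an even interval of size $\frac m2-6$. The second graph is a hamiltonian cycle because $\gcd(\frac m2-1,m)=1$. For the third, let $A$ be the subgroup of even residues in $\Z_m$. The map given by $(a,0)\mapsto a$ and $(a,1)\mapsto a-3$ is an isomorphism onto $Y$ from the Cayley graph on $A\times\Z_2$ with connection set
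\[\{(\tfrac m2-2,0),\ (\tfrac m2,0),\ (0,1)\}.\]
This Cayley graph is 4-regular. It is connected because the first two elements of its connection set differ by $(2,0)$. By Lemma~\ref{L:BFM}, the graph $Y$ decomposes into two hamiltonian cycles.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:reduction}]
By Lemma~\ref{L:ham}, $K_m$ decomposes into $G_m$ and hamiltonian cycles $Z_1,\ldots,Z_h$. Hence $K_{2m}=K_m\wr K_2$ decomposes into $W_{2m}$ and the graphs $Z_1\wr E_2,\ldots,Z_h\wr E_2$. Lemma~\ref{L:Hag} splits $Z_i\wr E_2$ into two copies of $H_i$. By hypothesis, $W_{2m}$ splits into $r$ copies of $F_2$ and a closed ladder. Finally, Lemma~\ref{L:ladder} splits this ladder into a copy of $F_1$ and a 1-factor.
\end{proof}

It remains to find a spanning closed ladder in $W_{2m}$ whose removal leaves a graph with an $F_2$-factorization.

\section{Main construction}\label{S:main}

We choose the ladder so that its removal leaves $\Circ(2m,\{1,\ldots,r\})$. The following two lemmas are the bipartite cases of known results on these circulants.

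\begin{lemma}[{\cite[Lemma 18]{ABHMS}}]\label{L:123}
If $F$ is a bipartite $2$-regular graph of order $n\geq 8$, then $\Circ(n,\{1,2,3\})$ has an $F$-factorization.
\end{lemma}

\begin{lemma}[{\cite{BS}; see also \cite[Lemma 13]{ABHMS}}]\label{L:1234}
If $F$ is a bipartite $2$-regular graph of order $n\geq 10$, then $\Circ(n,\{1,2,3,4\})$ has an $F$-factorization, except possibly when $F=[4^k]$ for some odd $k\geq 5$.
\end{lemma}

\begin{notation}\label{N:labels}
In a wreath product of a graph on $\Z_m$ with $E_2$ or $K_2$, we call the two vertices that replace $i$ by the names $x_i$ and $y_i$. We identify the vertex set with $\Z_{2m}$ by setting $x_i=2i$ and $y_i=2i+1$.
\end{notation}

\begin{lemma}\label{L:split}
For every $m\geq 5$, the graph $W_{2m}$ decomposes into $\Circ(2m,\{1,\ldots,r\})$ and a spanning closed ladder.
\end{lemma}

\begin{proof}
The table below lists the edges of $\Circ(m,\{1,2\})\wr K_2$ by their differences in $\Z_{2m}$. Here $i$ ranges over $\Z_m$.
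\[
\begin{array}{c|ccccc}
\text{difference} & 1 & 2 & 3 & 4 & 5\\ \hline
\text{edges} & x_iy_i & x_ix_{i+1} & x_iy_{i+1} & x_ix_{i+2} & x_iy_{i+2}\\
 & y_ix_{i+1} & y_iy_{i+1} & y_ix_{i+2} & y_iy_{i+2} &
\end{array}
\]
It shows that $\Circ(m,\{1,2\})\wr K_2$ decomposes into $\Circ(2m,\{1,2,3,4\})$ and the 1-factor
\[Q=\{x_iy_{i+2}: i\in\Z_m\}.\]

\noindent\textbf{Case 1.} Suppose that $m$ is odd. Removing $\Circ(2m,\{1,2,3\})$ from $W_{2m}$ leaves the 3-regular graph $L=Q\cup\Circ(2m,\{4\})$. Let $R_j=x_{2j}y_{2j+2}$ for $0\leq j\leq m-1$. As $m$ is odd, these are exactly the edges of $Q$. The disjoint edges $x_{2j}x_{2j+2}$ and $y_{2j+2}y_{2j+4}$ of $L$ join $R_j$ to $R_{j+1}$. So $L$ is a closed ladder.

\smallskip
\noindent\textbf{Case 2.} Suppose that $m$ is even, and let $M_d$ be the 1-factor in the definition of $G_m$. Removing $\Circ(2m,\{1,2,3,4\})$ from $W_{2m}$ leaves the 3-regular graph $L=Q\cup(M_d\wr E_2)$. For each $j\in\{0,2,\ldots,m-2\}$, let
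\[R_j=y_jy_{j+d}\qquad\text{and}\qquad R_{j+1}=x_jx_{j+d}.\]
These edges form a 1-factor of $L$, because $M_d$ is a 1-factor on $\Z_m$. For even $j$, the disjoint edges $y_jx_{j+d}$ and $y_{j+d}x_j$ of $M_d\wr E_2$ join $R_j$ to $R_{j+1}$. For even $j\leq m-4$, the disjoint edges $x_jy_{j+2}$ and $x_{j+d}y_{j+d+2}$ of $Q$ join $R_{j+1}$ to $R_{j+2}$. So $L$ is a closed ladder; see Figure~\ref{F:ladder}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.8cm,y=1.2cm,thick]
\foreach \i in {0,...,5}{
  \draw (\i,0)--(\i,1);
  \fill (\i,0) circle (2pt);
  \fill (\i,1) circle (2pt);}
\foreach \i in {0,2,4}{\draw (\i,0)--(\i+1,0); \draw (\i,1)--(\i+1,1);}
\foreach \i in {1,3}{\draw[dashed] (\i,0)--(\i+1,0); \draw[dashed] (\i,1)--(\i+1,1);}
\node[above] at (0,1) {$y_0$};     \node[below] at (0,0) {$y_d$};
\node[above] at (1,1) {$x_d$};     \node[below] at (1,0) {$x_0$};
\node[above] at (2,1) {$y_{d+2}$}; \node[below] at (2,0) {$y_2$};
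\node[above] at (3,1) {$x_2$};     \node[below] at (3,0) {$x_{d+2}$};
\node[above] at (4,1) {$y_4$};     \node[below] at (4,0) {$y_{d+4}$};
\node[above] at (5,1) {$x_{d+4}$}; \node[below] at (5,0) {$x_4$};
\end{tikzpicture}
\caption{The rungs $R_0,\ldots,R_5$ of $L$ when $m$ is even. Dashed edges lie in $Q$, and solid edges lie in $M_d\wr E_2$.}
\label{F:ladder}
\end{figure}

The possible exceptions in Lemma~\ref{L:1234} need a different construction. For them, we work in the whole complete graph and use the fact that a matching $N$ gives a set $N\wr E_2$ of disjoint 4-cycles. The matching chosen below is a modification of the classical patterned starter.

\begin{lemma}\label{L:squares}
For every odd $k\geq 5$, the graph $K_{4k}$ decomposes into a spanning closed ladder and $2k-2$ copies of $[4^k]$.
\end{lemma}

\begin{proof}
Take $\Z_k\times\Z_4$ as the vertex set, and partition it into the pairs
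\[a_i=\{(i,0),(i,2)\}\quad\text{and}\quad b_i=\{(i,1),(i,3)\}\qquad(i\in\Z_k).\]
We regard $K_{4k}$ as $K\wr K_2$, where $K$ is the complete graph whose vertices are these $2k$ pairs.

Let $L$ be the Cayley graph on $\Z_k\times\Z_4$ with connection set $\{(0,2),(1,-1)\}$. It is 3-regular. For $0\leq j\leq 2k-1$, let $R_j$ be the edge joining $(j,-j)$ and $(j,2-j)$. Since $k$ is odd, these are exactly the edges inside the $2k$ pairs. Also, $R_{j+1}=R_j+(1,-1)$. Hence $L$ is a closed ladder.

Let $T$ be the Cayley graph on $\Z_k\times\Z_4$ with connection set $\{(0,1),(1,1)\}$. For $i\in\Z_k$, let $D_i$ be the union of the two 4-cycles
\[\bigl((i,c),\,(i,c+1),\,(i+1,c+2),\,(i+1,c+1)\bigr),\qquad c\in\{0,2\}.\]
These cycles are disjoint and cover $a_i\cup b_i\cup a_{i+1}\cup b_{i+1}$. The edge from $(i,c)$ to $(i+1,c+1)$ lies in $D_i$ for every $c$. The edge from $(i,c)$ to $(i,c+1)$ lies in $D_i$ if $c$ is even, and in $D_{i-1}$ if $c$ is odd. Since $T$ has $8k$ edges, the graphs $D_i$ decompose $T$.

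The graphs $L$ and $T$ are edge-disjoint. Together they consist of the edges inside the pairs and all edges between $a_i$ and $b_j$ with $j-i\in\{-1,0,1\}$. The rest of $K_{4k}$ is therefore $J\wr E_2$, where
\[J=K-(P_{-1}\cup P_0\cup P_1)\qquad\text{and}\qquad P_s=\{a_ib_{i+s}:i\in\Z_k\}.\]

Write $k=2q+1$, so that $q\geq 2$, and define
\[N_0=\{a_0a_1,\ b_{-1}b_0,\ a_{-1}b_1\}\cup\{a_{-j}a_j,\ b_{-j}b_j: 2\leq j\leq q-1\}.\]
This is a matching in $J$ that covers every vertex except $a_q$, $b_q$, $a_{q+1}$, and $b_{q+1}$. Let $N_i$ be obtained from $N_0$ by adding $i$ to all subscripts. Then, for each $i\in\Z_k$, the graph
\begin{equation}\label{E:factors}
D_{q+i}\cup(N_i\wr E_2)
\end{equation}
is a 2-factor of $K_{4k}$ isomorphic to $[4^k]$.

The residues $\pm 2j$ with $1\leq j\leq q$ list each nonzero element of $\Z_k$ once, and $2q=-1$ in $\Z_k$. So $\pm1$ and the residues $\pm 2j$ with $2\leq j\leq q-1$ list each element of $\Z_k\setminus\{0,2,-2\}$ once. It follows that the matchings $N_i$ are pairwise edge-disjoint. Their union consists of $P_2$ and all edges $a_ia_j$ and $b_ib_j$ with $j-i\notin\{0,2,-2\}$. In particular, the $k$ factors in \eqref{E:factors} are pairwise edge-disjoint.

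The edges of $J$ in no $N_i$ are the edges $a_ia_{i+2}$ and $b_ib_{i+2}$, together with the $k-4$ matchings $P_s$ for $s\notin\{-1,0,1,2\}$. As $k\geq 5$, one of these matchings is $P_{-2}$. Together with the edges $a_ia_{i+2}$ and $b_ib_{i+2}$, it forms a closed ladder with rungs $a_{2j}b_{2j-2}$ for $0\leq j\leq k-1$. By Lemma~\ref{L:ladder}, this ladder decomposes into a $2k$-cycle and a 1-factor, and hence into three 1-factors. Thus the edges of $J$ in no $N_i$ decompose into $3+(k-5)=k-2$ 1-factors of $K$. The wreath product of each with $E_2$ is a copy of $[4^k]$. These $k-2$ factors, the $k$ factors in \eqref{E:factors}, and $L$ form the required decomposition.
\end{proof}

We can now prove the two new theorems of Section~\ref{S:intro}.

\begin{proof}[Proof of Theorem~\ref{T:new}]
Let $n=2m$. Since $m-1\geq\alpha_1+\alpha_2\geq 4$, we have $m\geq 5$. The parity assumptions give $\alpha_2\equiv m\pmod 2$, so $\alpha_2-r$ is even and nonnegative. Set aside one copy of $F_1$ and $r$ copies of $F_2$ from the required 2-factors. The remaining $2h$ can then be grouped into pairs of isomorphic graphs. Let $H_1,\ldots,H_h$ represent these pairs.

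\smallskip
\noindent\textbf{Case 1.} Suppose that $F_2=[4^k]$ for some odd $k\geq 5$. Then $n\equiv 4\pmod 8$ and $\alpha_2$ is even. If $\alpha_1\geq 3$, then Theorem~\ref{T:BD} applies. If $\alpha_1=1$, then the exception in the statement allows us to assume that $t=2$, so $\alpha_2=2k-2$. Take the decomposition of Lemma~\ref{L:squares}, and split its closed ladder into a copy of $F_1$ and a 1-factor by Lemma~\ref{L:ladder}.

\smallskip
\noindent\textbf{Case 2.} Suppose that $m=8$, so that $r=4$ and $h=1$. By Lemma~\ref{L:1234}, $\Circ(16,\{1,2,3,4\})$ decomposes into four copies of $F_2$. By Lemma~\ref{L:16} in the appendix, its complement decomposes into two copies of $H_1$ and a spanning closed ladder. Lemma~\ref{L:ladder} splits this ladder into a copy of $F_1$ and a 1-factor.

\smallskip
\noindent\textbf{Case 3.} In all other cases, $\Circ(2m,\{1,\ldots,r\})$ has an $F_2$-factorization, by Lemma~\ref{L:123} if $m$ is odd and by Lemma~\ref{L:1234} if $m$ is even. By Lemma~\ref{L:split}, $W_{2m}$ then decomposes into a spanning closed ladder and $r$ copies of $F_2$. The result follows from Lemma~\ref{L:reduction}.
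\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:final}]
Necessity was noted in Section~\ref{S:defs}, so assume that $\alpha_1+\alpha_2=\frac{n-2}{2}$. The bipartite 2-regular graphs of order at most 8 are $[4]$, $[6]$, $[8]$, and $[4,4]$. Hence, if $n\leq 8$, one of $F_1$ and $F_2$ is a refinement of the other, and Theorem~\ref{T:BDD} applies.

Now let $n\geq 10$, so that $\alpha_1+\alpha_2\geq 4$. If one multiplicity is even and the other is not 1, then Theorem~\ref{T:BD} applies. Otherwise, either both multiplicities are odd, or one is 1 and the other is even. In each case, we can interchange the two factors if necessary so that $\alpha_1$ is odd and $\alpha_2\geq 3$. Theorem~\ref{T:new} with $t=2$ then gives a solution.
\end{proof}

We finish with a consequence for the multigraph $\lambda K_n$, in which any two vertices are joined by $\lambda$ edges. The case $t=2$ solves the Hamilton--Waterloo problem with bipartite 2-factors for every $\lambda$.

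\begin{corollary}\label{C:multi}
Let $\lambda\geq 1$ and $t\leq\lambda+1$. Let $F_1,\ldots,F_t$ be bipartite $2$-regular graphs of order $n$, and let $\alpha_1,\ldots,\alpha_t$ be nonnegative integers with sum $\lfloor\lambda(n-1)/2\rfloor$. Then $\lambda K_n$ decomposes into $\alpha_i$ copies of $F_i$ for each $i$, together with a $1$-factor if $\lambda$ is odd.
\end{corollary}

\begin{proof}
Let $n=2m$, and set aside any $\lfloor\lambda/2\rfloor$ of the required 2-factors. We claim that the other $\lambda(m-1)$ can be divided into $\lambda$ groups of size $m-1$, each involving at most two of the graphs $F_i$. Allowing zeros, list their multiplicities as $\beta_0\leq\cdots\leq\beta_\lambda$. Then $\beta_0\leq m-1$ and
\[\lambda(\beta_0+\beta_\lambda)\geq\beta_0+\cdots+\beta_\lambda=\lambda(m-1).\]
So we can form one group from all $\beta_0$ factors of the first type and $m-1-\beta_0$ factors of the last. At most $\lambda$ types remain, and the claim follows by induction on $\lambda$.

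By Theorem~\ref{T:final}, each group, together with a 1-factor, decomposes one copy of $K_n$. By relabelling vertices, we may prescribe this 1-factor separately in each copy. Each 2-factor that was set aside is bipartite and so is a union of two 1-factors. Prescribing these $2\lfloor\lambda/2\rfloor$ 1-factors in distinct copies of $K_n$ completes the decomposition.
\end{proof}

\appendix

\section{The special case of order 16}\label{A:16}

Lemma~\ref{L:ham} fails for $m=8$, since $K_8-G_8$ is the union of the 4-cycles $(0,4,1,5)$ and $(2,6,3,7)$. The following lemma takes its place.

\begin{lemma}\label{L:16}
If $F$ is a bipartite $2$-regular graph of order $16$, then $\Gamma=\Circ(16,\{5,6,7,8\})$ decomposes into a spanning closed ladder and two copies of $F$.
\end{lemma}

\begin{proof}
There are seven possibilities for $F$.

\smallskip
\noindent\textbf{Case 1:} $F$ is $[8,8]$, $[4,4,8]$, or $[4,4,4,4]$. By Lemma~\ref{L:split}, $\Gamma$ decomposes into a spanning closed ladder and $(K_8-G_8)\wr E_2$. The latter graph has two components, each isomorphic to $C_4\wr E_2$. By Lemma~\ref{L:Hag}, each component has both an $[8]$-factorization and a $[4,4]$-factorization. Combining one factorization from each component gives two copies of $F$.

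\smallskip
\noindent\textbf{Case 2:} $F$ is $[16]$, $[4,12]$, or $[6,10]$. The graph $\Circ(16,\{5,8\})$ is a closed ladder with rungs $\{5j,5j+8\}$ for $0\leq j\leq 7$. The rest of $\Gamma$ is $\Circ(16,\{6,7\})$, and multiplication by 7 maps it isomorphically onto $\Circ(16,\{1,6\})$. This circulant has a $[16]$-factorization by Lemma~\ref{L:BFM}. It also has the following factorizations, with one factor on each line.
\[
\begin{array}{lll}
{[4,12]}: & (0,1,7,6), & (2,8,9,3,4,10,11,5,15,14,13,12);\\
 & (0,10,9,15), & (1,2,3,13,7,8,14,4,5,6,12,11).\\[6pt]
{[6,10]}: & (0,1,2,8,7,6), & (3,9,10,4,14,15,5,11,12,13);\\
 & (2,3,4,5,6,12), & (0,10,11,1,7,13,14,8,9,15).
\end{array}
\]

\noindent\textbf{Case 3:} $F$ is $[4,6,6]$. Here we take the 1-factors $M_d$ of Definition~\ref{D:W} on $\Z_{16}$. The graph $M_5\cup M_7\cup M_9$ is a closed ladder with rungs $\{2j,2j+7\}$ for $0\leq j\leq 7$, in which consecutive rungs are joined by $\{2j,2j+9\}$ and $\{2j+2,2j+7\}$. The rest of $\Gamma$ is $M_{11}\cup\Circ(16,\{6,8\})$, which decomposes into the following two factors.
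\[
\begin{array}{lll}
(2,10,5,13), & (0,6,12,4,14,8), & (11,1,7,15,9,3);\\
(6,14,9,1), & (12,2,8,3,13,7), & (4,10,0,11,5,15).
\end{array}
\]
This accounts for all seven graphs.
\end{proof}

\end{document}
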